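\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\V}{\mathsf V}
\DeclareMathOperator{\Sym}{Sym}

\title{On algebras with log-linear free spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety is log-linear if its $n$-generated free algebra has at most $c^n$ elements, for some constant $c$. We solve the problem of describing such varieties in the finitely generated case and in the idempotent case. The free spectrum of a finite algebra is either $\Theta(n^ed^n)$, with $d$ and $e$ integers, or eventually at least $n^{\gamma n}$, with $\gamma>0$. The first alternative holds exactly when all term operations can be computed by summing in one finite commutative monoid. For algebras of finite type we show that log-linearity is decidable, and we obtain the lower bound $n^{n/2}/c^n$, which is optimal up to the value of $c$. Finally, we prove that an idempotent variety is log-linear if and only if it is generated by an affine reduct of a finite semiring.
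\end{abstract}

\maketitle

The free spectrum of a locally finite variety is the sequence whose $n$-th term is the size of the free algebra on $n$ generators. It has long been known that slow growth of this sequence forces a rigid structure. Polynomial growth is well understood: Kearnes and Kiss \cite{KK} proved that a finite algebra of finite type has a polynomially bounded free spectrum if and only if it is strongly nilpotent. The next range consists of the \emph{log-linear} spectra, those bounded by $c^n$. It includes the spectra of finite modules, of finite commutative semigroups and of P\l onka sums of affine spaces over a finite field.

The problem of describing the log-linear varieties goes back at least to the work of Dudek and Kisielewicz \cite{DK} on idempotent algebras and to the survey of Gr\"atzer and Kisielewicz \cite{GK}. The known results concern particular classes. Berman and McKenzie \cite{BM} showed that finite abelian algebras are log-linear, and Crvenkovi\'c and Ru\v skuc \cite{CR} settled the case of semigroups in terms of permutation identities. There are also gap theorems that depend on tame congruence types \cite{Berman} or on congruence modularity \cite{Kearnes}. More recently, Colcombet and Jaquard proposed to classify tree algebras, which include clones, by their growth, and treated the bounded and the polynomial case \cite{CJ1,CJ2}. Juhrich \cite{Juhrich} proved a dichotomy between polynomial and at least exponential growth for locally finite minions. To our knowledge, no characterization of log-linearity was available for arbitrary finite algebras or for arbitrary idempotent varieties, and it was not known whether the property is decidable.

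We answer these three questions. A finite algebra turns out to be log-linear precisely when the variables of each term operation split into a bounded number of sets on which the operation is symmetric. The spectrum is then $\Theta(n^ed^n)$ for some integers $d,e$, and otherwise it is eventually at least $n^{\gamma n}$. For idempotent varieties, the symmetries allow us to attach a coefficient to each variable of a term, and this leads to a representation over a finite semiring. Some hypothesis such as finiteness or idempotency is needed for a gap to exist: for general algebras with constants, the numbers of essentially $n$-ary term operations, $n\geq2$, can be prescribed arbitrarily \cite{GPS}.

Several of our tools have precedents. Counting classes of interchangeable points is the method behind the jump from exponential to factorial speed for hereditary classes of graphs and relational structures \cite{SZ,BBW,LT}; the new difficulty here is that arities are unbounded. Computation by sums in a finite commutative monoid was used by Szegedy \cite{Szegedy} to characterize bounded symmetric communication complexity. Our estimate on permutation groups adapts an argument of Bochert. Semirings of coefficients are familiar from the theory of entropic algebras \cite{JK,KearnesModes,Stronkowski}, although our algebras need not be entropic.

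There are four sections. Section \ref{sec:sym} introduces the symmetry and periodicity conditions used throughout. In Section \ref{sec:finite} we characterize the log-linear finite algebras and determine their growth. Section \ref{sec:type} deals with algebras of finite type, for which we give the decision procedure and the optimal gap. Section \ref{sec:idem} contains the representation theorem for idempotent varieties. The estimate on permutation groups is proved in Appendix \ref{app}.

\section{Free spectra and symmetries}\label{sec:sym}

For the basic notions of universal algebra we refer to \cite{BS}. Throughout, $\A$ is a finite algebra with $q$ elements, whose type may be infinite. For $n\geq 1$, let $f(n)$ and $\hat f(n)$ be the numbers of its $n$-ary term operations and polynomial operations, respectively. Thus $f$ is the free spectrum of the variety generated by $\A$, and $\A$ is \emph{log-linear} if $f(n)\leq c^n$ for some $c$ and all $n$. Both sequences are non-decreasing, and
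\[
f(n)\leq\hat f(n)\leq f(n+q).
\]
Bounds of the forms $c^n$, $n^{\gamma n}$ and $n^{n/2}/c^n$ survive a bounded shift of $n$, after a change of the constants. We may therefore prove them for either sequence.

We regard an operation $t$ on $A$ as a function of a finite set of variables, some of which may be dummy. Let $Y$ be a set of its variables. A \emph{$Y$-restriction} of $t$ is obtained by assigning values to the variables outside $Y$. We write $G_Y(t)$ for the group of permutations of $Y$ that leave $t$ unchanged, and $\iota_Y(t)$ for its index in $\Sym(Y)$. Permuting $Y$ produces exactly $\iota_Y(t)$ operations. Note that $G_Y(t)$ depends only on the set of $Y$-restrictions of $t$.

\begin{definition}
Two variables of $t$ are \emph{interchangeable} if swapping them leaves $t$ unchanged. This is an equivalence relation, and its blocks are the \emph{classes} of $t$. The algebra $\A$ is \emph{almost symmetric} if there is $N$ such that every term operation has at most $N$ classes.
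\end{definition}

The same $N$ then works for polynomial operations. The value of $t$ depends only on how many times each element of $A$ occurs in each class. We call these numbers the \emph{counts} of the assignment.

\begin{definition}
Given $T,P\geq1$, let $i\equiv j$ mean that either $i=j$, or $i,j\geq T$ and $P$ divides $i-j$. An operation is \emph{$(T,P)$-periodic} if its value depends only on the counts modulo $\equiv$. The algebra $\A$ is \emph{uniformly periodic} if, for some $T$ and $P$, all its polynomial operations are $(T,P)$-periodic.
\end{definition}

We say that a commutative monoid $M$ \emph{computes} $t$ if
\[
t(x_1,\dots,x_n)=g\bigl(g_1(x_1)+\dots+g_n(x_n)\bigr)
\]
for some maps $g_i\colon A\to M$ and $g\colon M\to A$. This property is preserved by identifying variables and by adding dummy ones.

\begin{lemma}\label{lem:monoid}
Given $N,T,P$, one finite commutative monoid computes all $(T,P)$-periodic operations on $A$ with at most $N$ classes. The number of such operations with a prescribed partition into classes is bounded independently of the arity.
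\end{lemma}
\begin{proof}
Take $M=(\mathbb N/{\equiv})^{\{1,\dots,N\}\times A}$. If $x_i$ is in the $j$-th class, let $g_i(a)$ be the unit vector at $(j,a)$. The sum records the counts modulo $\equiv$. Once the partition is fixed, only $g$ remains to be chosen.
\end{proof}

A failure of periodicity can always be seen on two values.

\begin{lemma}\label{lem:profile}
Let $1\leq m\leq T$, and suppose that $t$ is not $(T,m!)$-periodic. Then there are a set $Z$ of $L\geq T$ variables within one class, elements $a,b\in A$, and an assignment to the variables outside $Z$ with the following property. If $h(j)$ is the value of $t$ when $j$ variables of $Z$ receive $a$ and the others receive $b$, then the sequences
\begin{equation}\label{eq:rows}
\bigl(h(i),h(i+1),\dots,h(i+L-T)\bigr),\qquad 0\leq i\leq m,
\end{equation}
are pairwise distinct.
\end{lemma}
\begin{proof}
Suppose not, and put $P=m!$. For every such $h$, two of the sequences coincide. Hence there is $\delta$ with $1\leq\delta\leq m$ and $h(j)=h(j+\delta)$ for $T\leq j\leq L-T$. It follows that $h(j)=h(j+P)$ whenever $T\leq j$ and $j+P\leq L-T$.

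Consider two assignments whose counts are equivalent but not all equal. In some class, an element $a$ occurs less often, and an element $b$ more often, in the first assignment than in the second. In the first one, $a$ then occurs at least $T$ times in that class and $b$ at least $T+P$ times. By the previous paragraph, we can turn $P$ occurrences of $b$ into $a$ without changing the value of $t$. The counts remain equivalent and move closer to those of the second assignment. By induction the two values agree. So $t$ is $(T,P)$-periodic, a contradiction.
\end{proof}

In a periodic operation, a large class can be replaced by a bounded number of variables.

\begin{lemma}\label{lem:compress}
Let $t$ be $(T,P)$-periodic and put $S=q(T+P)+1$. Let $Y$ be a set of variables whose complement meets at most $k$ classes. By identifying variables outside $Y$, one obtains an operation that has at most $Sk$ variables outside $Y$ and the same $Y$-restrictions as $t$. In particular, if $t$ is a polynomial operation of $\A$, then
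\[
\hat f(|Y|+Sk)\geq\iota_Y(t).
\]
\end{lemma}
\begin{proof}
For each class $B$ such that $Z=B\setminus Y$ has more than $S$ elements, keep $S-1$ variables of $Z$ and identify all the others. No new $Y$-restrictions arise.

Conversely, take an assignment to the variables outside $Y$. On each such $Z$, some value $a$ occurs at least $T+P$ times. As long as another value occurs at least $T+P$ times on $Z$, turn $P$ of its occurrences into $a$. In the end, at most $S-1$ variables of $Z$ have a value other than $a$, and after a permutation of $Z$ they are among the variables we kept. Whatever values $Y$ receives, these changes preserve the counts modulo $\equiv$. Hence they preserve the $Y$-restriction.
\end{proof}

The last ingredient is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:index}
Let $Y$ be a set of $n\geq1$ variables that meets each class of $t$ in at most $b$ elements. Then $\iota_Y(t)\geq n^{n/2}/(3\beta)^n$, where $\beta=\max\{b,q\}$.
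\end{lemma}

\section{Finite algebras and commutative monoids}\label{sec:finite}

We first show that the failure of either of our two conditions makes the spectrum large.

\begin{lemma}\label{lem:aperiodic}
If $\A$ is not uniformly periodic, then it is not almost symmetric, and $\hat f(n)\geq n^{(1-o(1))n}$.
\end{lemma}
\begin{proof}
Let $m,n\geq1$ and $T=mn$. Apply Lemma \ref{lem:profile} to a polynomial operation $t$ that is not $(T,m!)$-periodic. Any $m+1$ distinct sequences of equal length can be told apart by at most $m$ positions. So there are $0\leq j_1<\dots<j_l\leq L-T$, with $l\leq m$, such that $(h(i+j_1),\dots,h(i+j_l))$ determines $i\in\{0,\dots,m\}$. Put $j_0=0$.

For $\mu\in\{0,\dots,m\}^n$, define a polynomial operation $t^\mu(x_1,\dots,x_n,z_1,\dots,z_l)$ as follows. Substitute $x_i$ for $\mu_i$ variables of $Z$, substitute $z_k$ for $j_k-j_{k-1}$ further ones, and give the value $b$ to the rest of $Z$. Outside $Z$, keep the given assignment. This is possible because $\sum_i\mu_i+j_l\leq L$.

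If $x_i,z_1,\dots,z_k$ receive $a$ and all other variables receive $b$, then $t^\mu$ takes the value $h(\mu_i+j_k)$. Thus $t^\mu$ determines $\mu$, and $\hat f(n+m)\geq(m+1)^n$. Taking $m$ of order $n/\log n$ gives the stated bound. Moreover, $x_i$ and $x_j$ are not interchangeable in $t^\mu$ when $\mu_i\neq\mu_j$. So the number of classes is unbounded.
\end{proof}

\begin{lemma}\label{lem:many}
Suppose that $\A$ is uniformly periodic but not almost symmetric. Then there are $\gamma,c>0$ such that $\hat f(n)\geq n^{\gamma n}$ for all large $n$, and $\hat f(n)\geq n^{n/2}/c^n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Let $S$ be as in Lemma \ref{lem:compress}. Given $k\geq1$, let $t$ be a polynomial operation of least arity with more than $k$ classes. Choose $z,y_1,\dots,y_k$ in distinct classes and put $Y=\{y_1,\dots,y_k\}$. For $a\in A$, the operation $t^a$ obtained by setting $z=a$ has at most $k$ classes. Since $G_Y(t)=\bigcap_aG_Y(t^a)$, Lemmas \ref{lem:index} and \ref{lem:compress} give
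\[
\frac{k^{k/2}}{(3q)^k}\leq\iota_Y(t)\leq\prod_{a\in A}\iota_Y(t^a)\leq\hat f\bigl((S+1)k\bigr)^q.
\]
The first assertion follows by monotonicity.

Every class $B$ of $t$ has at most $S+1$ elements. Otherwise, apply Lemma \ref{lem:compress} to the set consisting of one member of $B$ and all variables outside $B$. The resulting operation has smaller arity and still more than $k$ classes, which is impossible. If $n$ is the arity of $t$, Lemma \ref{lem:index} now gives $\hat f(n)\geq n^{n/2}/(3S+3)^n$. Since $n>k$ and $k$ is arbitrary, the second assertion follows.
\end{proof}

In the remaining case we can determine the spectrum up to a constant factor.

\begin{proposition}\label{prop:growth}
If $\A$ is almost symmetric, then $f(n)=\Theta(n^ed^n)$ for some integers $d\geq1$ and $e\geq0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:aperiodic}, $\A$ is uniformly periodic. Let $N$ bound the number of classes, and let $S$ be as in Lemma \ref{lem:compress}.

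Let $d$ be the largest integer such that, for every $L$, some term operation has $d$ classes of size at least $L$. Dummy variables show that $d\geq1$. By maximality, the number of variables outside $d$ sufficiently large classes is bounded. So there is a largest $e$ such that, for every $L$, some term operation has $d$ classes of size at least $L$ and exactly $e$ further variables. We can then fix $L$ such that every term operation with $d$ classes of size at least $L$ has at most $e$ further variables.

The $n$-ary term operations of this kind give $O(n^ed^n)$ partitions into classes. Each of the others has at most $d-1$ classes of size at least $L$, and at most $NL$ further variables. They give $O(n^{NL}(d-1)^n)$ partitions, and none at all if $d=1$ and $n$ is large. By Lemma \ref{lem:monoid}, $f(n)=O(n^ed^n)$.

For the lower bound, choose a term operation with classes $B_1,\dots,B_d$ of size at least $n$ and a set $E$ of exactly $e$ further variables. There are $\Theta(n^ed^n)$ ways to split $\{x_1,\dots,x_n\}$ into a sequence $(C_0,\dots,C_d)$ of disjoint sets with $|C_0|=e$ and $C_1,\dots,C_d$ non-empty. Given one of them, let $Y$ consist of $E$ and of $|C_i|$ members of each $B_i$. Apply Lemma \ref{lem:compress}, rename the variables and add dummy ones. We obtain a term operation of arity $n+Sd$ for which each of $C_1,\dots,C_d$ is the intersection of a class with $\{x_1,\dots,x_n\}$. A single operation arises from at most $N^d$ sequences. Hence $f(n+Sd)=\Omega(n^ed^n)$.
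\end{proof}

\begin{theorem}[Log-linear finite algebras]\label{thm:finite}
For a finite algebra $\A$ of any type, the following are equivalent:
\begin{enumerate}
\item $\A$ is log-linear;
\item $\A$ is almost symmetric;
\item one finite commutative monoid computes all term operations of $\A$;
\item $f(n)=\Theta(n^ed^n)$ for some integers $d\geq1$ and $e\geq0$.
\end{enumerate}
If these conditions fail, then there are $\gamma,c>0$ such that $f(n)\geq n^{\gamma n}$ for all large $n$, and $f(n)\geq n^{n/2}/c^n$ for infinitely many $n$.
\end{theorem}
\begin{proof}
If (2) fails, Lemmas \ref{lem:aperiodic} and \ref{lem:many} give the lower bounds. In particular, (1) implies (2). Condition (2) implies (3) by Lemmas \ref{lem:aperiodic} and \ref{lem:monoid}, and it implies (4) by Proposition \ref{prop:growth}. Clearly (4) implies (1). So does (3), because a monoid $M$ computes at most $q^{|M|}|M|^{qn}$ operations of arity $n$.
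\end{proof}

\begin{remark}
No composition of operations has been used so far. Thus the same proof applies to every \emph{minion} of functions between two finite sets, that is, to every non-empty class closed under permuting and identifying variables and adding dummy ones.
\end{remark}

\section{On algebras of finite type}\label{sec:type}

In this section $\A$ has finitely many basic operations, all of arity at most $\rho$, where $\rho\geq2$. We reduce log-linearity to a condition that can be checked from their tables.

A term is \emph{linear} if no variable occurs in it twice. A \emph{linear context} is a linear term $w(x,y,\bar z)$ with two distinguished variables $x,y$, both of which occur. Let $\Psi(w)$ be the set of binary operations obtained by assigning values to $\bar z$. For $\psi\in\Psi(w)$ and $a\in A$, write $\psi_a$ for the map $\psi(-,a)$, and put
\[
\Phi(w)=\{\psi_a:\psi\in\Psi(w),\ a\in A\}.
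\]
The product $ww'$ is obtained by substituting $w'$ for $x$ in $w$, after making their variables disjoint. Then $\Phi(ww')=\Phi(w)\Phi(w')$, where sets of maps are composed elementwise. We call $w$ \emph{stable} if $\Phi(w)^2=\Phi(w)$.

\begin{definition}
The algebra $\A$ satisfies the \emph{exchange law} if, for every stable linear context $w$,
\begin{equation}\label{eq:exchange}
\varphi\,\psi_a\,\varphi'\,\chi_b\,\varphi''=\varphi\,\psi_b\,\varphi'\,\chi_a\,\varphi''
\end{equation}
for all $\varphi,\varphi',\varphi''\in\Phi(w)$, $\psi,\chi\in\Psi(w)$ and $a,b\in A$.
\end{definition}

If $\Psi(w_i)=\Psi(w)$ for $1\leq i\leq5$, then \eqref{eq:exchange} says that the variables $y$ of $w_2$ and $w_4$ are interchangeable in $w_1\cdots w_5$.

\begin{lemma}\label{lem:sufficient}
If $\A$ satisfies the exchange law, then it is log-linear.
\end{lemma}
\begin{proof}
Every term operation comes from a linear term by identifying variables and adding dummy ones. By Lemma \ref{lem:monoid} and Theorem \ref{thm:finite}, it suffices to prove two facts about the operation defined by a linear term $t$, as a function of the variables occurring in $t$.

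\emph{It is $(\rho q,q!)$-periodic.} Otherwise take $Z$ as in Lemma \ref{lem:profile}, with $m=q$ and $T=\rho q$. A minimal subterm containing at least $q$ members of $Z$ contains at most $T$ of them. Give the value $a$ to $i$ of these members and $b$ to the others, for $0\leq i\leq q$. Two choices of $i$ give the subterm the same value. At least $L-T$ members of $Z$ lie outside the subterm, so the two corresponding sequences \eqref{eq:rows} coincide. This is a contradiction.

\emph{Its number of classes is bounded independently of $t$.} Let $W$ be a set of at least two pairwise non-interchangeable variables of $t$. Descend from the root to a variable, always entering an immediate subterm with the most members of $W$. Their number drops by a factor of at most $\rho$ at each step. So it drops at $K\geq\log_\rho|W|$ steps. Cutting the branch after these steps gives $t=w_1\cdots w_K(t_0)$, where $w_i$ is a linear context whose second distinguished variable is some $y_i\in W$.

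For $1\leq i<j\leq K+1$, color $\{i,j\}$ by $\Psi(w_i\cdots w_{j-1})$, with $y_i$ distinguished. The number of colors depends only on $q$. If $K$ is large enough, Ramsey's theorem gives a monochromatic set $i_1<\dots<i_6$. The five consecutive products that it determines have the same set $\Psi$. So does the product of the first two, hence they are stable. By the exchange law, $y_{i_2}$ and $y_{i_4}$ are interchangeable in $t$, a contradiction. Thus $K$, and with it $|W|$, is bounded.
\end{proof}

\begin{lemma}\label{lem:necessary}
If the exchange law fails in $\A$, then there is $c$ such that $f(n)\geq n^{n/2}/c^n$ for all $n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:aperiodic}, we may assume that $\A$ is uniformly periodic. Let $w(x,z_1,\dots,z_k)$, with $y=z_1$, be a stable linear context violating \eqref{eq:exchange}. Write $z^i_l$ for the copy of $z_l$ in the $i$-th factor of $w^m$.

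Suppose that $2\leq i$ and $i+2\leq j\leq m-1$. The three stretches of factors before, between and after positions $i,j$ all contribute the set of maps $\Phi(w)$. Therefore the interchangeability of $z^i_l$ and $z^j_{l'}$ depends only on the ordered pair $(l,l')$. Write $l\bowtie l'$ when it holds. Comparing $z^2_l$ and $z^4_l$ with $z^6_{l'}$ in $w^7$ shows that $l\bowtie l'$ implies $l\bowtie l$.

Let $J$ be the set of those $l$ for which $l\bowtie l$ fails, so that $1\in J$. For $m\geq7$, put
\[
Y=\{z^i_l:l\in J,\ 2\leq i\leq m-1\}.
\]
Interchangeable members of $Y$ lie in equal or adjacent factors. Hence $Y$ meets each class of $w^m$ in at most $2k$ elements. For $l\notin J$, the variables $z^2_l,\dots,z^{m-1}_l$ all lie in one class. Counting also $x$ and the first and last factors, the complement of $Y$ meets at most $3k+1$ classes. By Lemmas \ref{lem:compress} and \ref{lem:index}, there is $c$ with
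\[
\hat f\bigl(n+S(3k+1)\bigr)\geq n^{n/2}/c^n\qquad\text{for }n=|J|(m-2),\ m\geq7.
\]
These values of $n$ have bounded gaps, so monotonicity gives the result after enlarging $c$.
\end{proof}

\begin{theorem}\label{thm:type}
Let $\A$ be a finite algebra of finite type. If $\A$ satisfies the exchange law, then $f(n)=\Theta(n^ed^n)$ for some integers $d,e$. Otherwise $f(n)\geq n^{n/2}/c^n$ for some $c$ and all $n$. It is decidable, from the operation tables, which alternative holds.
\end{theorem}
\begin{proof}
Only decidability remains to be shown. Stability and \eqref{eq:exchange} depend only on $\Psi(w)$, so it is enough to list these sets.

Let the \emph{record} of a linear term $u$ specify which of $x,y$ occur in $u$, together with the set of binary operations in $x,y$ obtained by assigning values to the other variables. There are finitely many possible records. The records of variables and constants are known. If $u_1,\dots,u_n$ have pairwise disjoint variables and $F$ is a basic operation, the record of $F(u_1,\dots,u_n)$ can be computed from theirs. Variables other than $x,y$ can be renamed freely. So records can be combined in this way exactly when each of $x,y$ occurs in at most one of them. Closing under these rules terminates and produces all records, among them all the sets $\Psi(w)$.
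\end{proof}

The following example shows that the exponent $n/2$ cannot be improved, either here or in Theorem \ref{thm:finite}.

\begin{example}
On $\{a,b,0,1,\bot\}$ define two binary operations by
\[
a*a=0,\qquad b*b=1,\qquad 0+0=0,\qquad 0+1=1+0=1,
\]
all other values being $\bot$. The term $(x_1*x_2)+\dots+(x_{2k-1}*x_{2k})$ has $k$ classes, so this algebra is not log-linear.

A term that is neither a variable nor identically $\bot$ is a sum of variables and of products $x*y$ of variables, with no variable in both roles. The products form a multigraph. The term has value $0$ exactly when all summand variables are $0$ and all factor variables are $a$. It has value $1$ exactly on the assignments obtained from these in one of two ways: by changing to $1$ a summand variable that occurs only once, or by changing to $b$ all vertices of a component with a single edge, possibly a loop.

So the operation is determined by sorting the variables into six kinds (absent, single summand, repeated summand, isolated loop, endpoint of an isolated edge, other factor) and choosing a perfect matching on those of the fifth kind. Hence $f(n)\leq n+1+6^nn^{n/2}$.
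\end{example}

\section{Idempotent varieties and semirings}\label{sec:idem}

We return to arbitrary types. Our semirings have a commutative addition, an absorbing $0$ and a unit $1$. An \emph{affine reduct} of a semiring $R$ is an algebra with universe $R$ whose basic operations have the form
\[
r_1x_1+\dots+r_nx_n,\qquad r_1+\dots+r_n=1.
\]
Its term operations have the same form, so it is idempotent, and it is log-linear when $R$ is finite. Our aim is the converse.

For an $n$-ary term or operation $t$ and $I\subseteq\{1,\dots,n\}$, let $t_I(x,y)$ be obtained by putting $x$ in the positions in $I$ and $y$ in the others. We write $t_j$ for $t_{\{j\}}$. Let $C_2$ be the set of binary term operations of $\A$.

\begin{definition}
A \emph{weight} on $\A$ is a map $\kappa$ from $C_2$ to a commutative monoid such that $\kappa(t_I)=\sum_{j\in I}\kappa(t_j)$ for every term operation $t$ and every set $I$ of positions, including the empty one. Two $n$-ary term operations $t,t'$ \emph{have equal weights} if $\kappa(t_j)=\kappa(t'_j)$ for all weights $\kappa$ and all $j$.
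\end{definition}

Until the end of the proof of Proposition \ref{prop:weights}, \emph{$\A$ is finite and idempotent, and each of its term operations has at most $N$ classes.}

For a term operation $t$, let $\Phi(t,i)$ be the set of unary maps obtained by assigning values to all variables but the $i$-th. These sets form a finite monoid $\Pi$ under elementwise composition. We will often use two consequences of idempotency: every term operation is surjective, and for each $o\in A$, every $X\in\Pi$ contains a map fixing $o$. An \emph{exchange} of two tuples $\bar b,\bar c$ is a pair $\bar b',\bar c'$ obtained by swapping $b_j$ with $c_j$ for some set of positions $j$.

We first treat the variables that lie in large classes.

\begin{lemma}\label{lem:large}
Let $t,t'$ have equal weights, and let $a=t(\bar a)$ and $b=t'(\bar a)$. There is $L$ such that, whenever the $i$-th variable of a term operation $u$ lies in a class with more than $L$ elements, $\varphi(a)=\varphi(b)$ for all $\varphi\in\Phi(u,i)$.
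\end{lemma}
\begin{proof}
Write finite multisets over $A$ additively. For multisets $\mu,\nu$ of the same size $m$, put $\mu\sim\nu$ if the following holds. Whenever $B$ is a class of a term operation $u$ and $|B|>N$, giving $\mu$ or $\nu$ to $m$ variables of $B$ yields the same value of $u$, whatever the other variables receive. This is a congruence of the free commutative monoid on $A$.

Let $v$ be an $n$-ary term operation. We claim that
\[
v(\bar b)+v(\bar c)\sim v(\bar b')+v(\bar c')
\]
for every exchange. It suffices to treat the exchange of a single position $j$. Given $u$ and $B$ as above, substitute copies of $v$ on fresh variables for all members of $B$. Since $|B|>N$, the $j$-th variables of two copies are interchangeable. The remaining copies can take arbitrary values, and $u$ is symmetric on $B$. The claim follows.

For $o\in A$, repeated exchanges with the constant tuple $(o,\dots,o)$ give
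\[
v(\bar b)+(n-1)o\sim\sum_{j}v_j(b_j,o).
\]
Pass to the quotient by $\sim$ and formally invert $o$. In the resulting monoid,
\[
v(\bar b)-o=\sum_j\bigl(v_j(b_j,o)-o\bigr).
\]
Taking $b_j=c$ for $j\in I$ and $b_j=o$ otherwise, we see that $r\mapsto r(c,o)-o$ is a weight, for each $c\in A$. The same formula, applied to $t(\bar a)$ and $t'(\bar a)$, now gives $a-o=b-o$. This means that $a+\ell o\sim b+\ell o$ for some $\ell$, and we can use one $\ell$ for all $o\in A$.

Put $L=\max\{N,q\ell\}$. If a class with more than $L$ elements contains the $i$-th variable, then in any assignment $\ell$ of its other members have a common value. The conclusion follows.
\end{proof}

For the other variables we use the idempotents of $\Pi$.

\begin{lemma}\label{lem:commute}
Let $X=X^2\in\Pi$, and let $\theta$ be the intersection of the kernels of the maps in $X$. Write $[\varphi]$ for the map induced by $\varphi\in X$ on the set $A/\theta$.
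\begin{enumerate}
\item The maps $[\varphi]$, $\varphi\in X$, commute with one another.
\item Let $w(x,\bar z)$ be a term operation with $\Phi(w,1)=X$, and write $w^{\bar b}=w(-,\bar b)$. Then $[w^{\bar b}][w^{\bar c}]=[w^{\bar b'}][w^{\bar c'}]$ for every exchange.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w(x,z_1,\dots,z_k)$ be as in (2). Nest $2(N^k+1)$ copies of $w$ through the variable $x$, using fresh variables $\bar z$ in each copy. There are two copies in even positions $i<j$ whose corresponding variables $z_l$ are interchangeable for every $l$. The copies before $i$, and those between $i$ and $j$, contribute arbitrary members of $X$. The input of the $j$-th copy can be any element of $A$. Hence
\begin{equation}\label{eq:middle}
[w^{\bar b}][\omega][w^{\bar c}]=[w^{\bar b'}][\omega][w^{\bar c'}]\qquad\text{for all }\omega\in X.
\end{equation}

Exchanging all positions, we see that the semigroup $\{[\varphi]:\varphi\in X\}$ satisfies $xyz\approx zyx$. Its products of four factors are thus invariant under the transpositions $(1\,3)$, $(2\,4)$ and $(1\,4)$, hence under all permutations. Since $X=X^2$, this proves (1).

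We can now move $[\omega]$ to the right on both sides of \eqref{eq:middle}. Every element of $A$ is fixed by some $\omega\in X$, so (2) follows.
\end{proof}

\begin{proposition}\label{prop:weights}
Term operations of $\A$ with equal weights are equal.
\end{proposition}
\begin{proof}
Suppose that $t,t'$ have equal weights but $a=t(\bar a)$ differs from $b=t'(\bar a)$. Call $X\in\Pi$ \emph{live} if $\varphi(a)\neq\varphi(b)$ for some $\varphi\in X$.

If $X$ is live and $v$ is a term operation, then $X\Phi(v,j)$ is live for some $j$. To see this, pass from $v(a,\dots,a)=a$ to $v(b,\dots,b)=b$ one position at a time. Call $X$ \emph{sharp} if, for every $v$, there is exactly one $j$ such that $X\Phi(v,j)$ is live. Sharp elements are live, as we may take $v$ to be the identity.

\smallskip
\emph{Step 1: selecting a position in each term operation.}
By Lemma \ref{lem:large}, for each term operation $u$ at most $NL$ of the positions $i$ have $\Phi(u,i)$ live. Choose $u$ with the largest number of such positions, and let $i$ be one of them. Then $\Phi(u,i)$ is sharp. Indeed, substituting $v$ on fresh variables in position $i$ keeps the other live positions live, so at most one of the new positions can be live.

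Moreover, if $X$ is sharp, $X'\in\Pi$ and $XX'$ is live, then $XX'$ is sharp. This is because the sets $X'\Phi(v,j)$, as $j$ varies, come from distinct positions of a single term operation.

Choose a sharp $X_0$ whose right ideal $X_0\Pi$ has least size. For each $v$, let $\pi(v)$ be the unique $j$ with $X_0\Phi(v,j)$ live. Changing the positions in $I$, or those outside $I$, one at a time shows that
\begin{equation}\label{eq:pi}
\pi(v_I)=1\iff\pi(v)\in I.
\end{equation}

The element $X_0\Phi(v,\pi(v))$ is sharp, so it generates the same right ideal as $X_0$. Hence, for some $X'\in\Pi$, the product $\Phi(v,\pi(v))X'$ belongs to the finite monoid $\Sigma=\{U\in\Pi:X_0U=X_0\}$. Fix an idempotent $X$ in the minimal ideal of $\Sigma$. Then $X\Sigma X$ is a group with identity $X$. Consequently, for every $v$ there is $X''\in\Pi$ such that
\begin{equation}\label{eq:return}
X\,\Phi(v,\pi(v))\,X''=X.
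\end{equation}
Since $X_0X=X_0$ is live, so is $X$. Thus $(a,b)\notin\theta$, where $\theta$ is as in Lemma \ref{lem:commute}.

\smallskip
\emph{Step 2: an addition formula.}
Fix $o\in A$. By Lemma \ref{lem:commute}(1), the set $M_o=\{\varphi(o)/\theta:\varphi\in X\}$ is a commutative monoid with zero $o/\theta$ under the well-defined operation
\[
\varphi(o)/\theta+\psi(o)/\theta=\varphi\psi(o)/\theta.
\]
Let $v$ be an $n$-ary term operation and $i=\pi(v)$. We claim that, whenever $b_i=o$, we have $v(\bar b)/\theta\in M_o$ and
\begin{equation}\label{eq:add}
v(\bar b)/\theta=\sum_{j\neq i}v_j(b_j,o)/\theta.
\end{equation}

Take $X''$ as in \eqref{eq:return}, and term operations $w',w''$ with $\Phi(w',1)=X$ and $\Phi(w'',1)=X''$. Substitute $w''$ in position $i$ of $v$, and the result in the first position of $w'$, keeping the variables disjoint. With the first variable of $w''$ listed first, this gives a term operation $w$ with $\Phi(w,1)=X$. For $\omega\in X$, the map
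\[
\varphi_{\omega,\bar b}\colon x\mapsto\omega\bigl(v(b_1,\dots,b_{i-1},w''(x,o,\dots,o),b_{i+1},\dots,b_n)\bigr)
\]
therefore belongs to $X$. It sends $o$ to $\omega(v(\bar b))$.

Choosing $\omega$ to fix $v(\bar b)$ shows that $v(\bar b)/\theta\in M_o$. Now choose $\omega$ to fix $o$. By commutativity, $[\omega]$ is the identity on $M_o$, so $\varphi_{\omega,\bar b}(o)/\theta=v(\bar b)/\theta$. Lemma \ref{lem:commute}(2), applied to $w$ and evaluated at $o/\theta$, gives
\[
v(\bar b)/\theta+v(\bar c)/\theta=v(\bar b')/\theta+v(\bar c')/\theta
\]
for every exchange of tuples with $b_i=c_i=o$. Repeated exchanges with $(o,\dots,o)$ yield \eqref{eq:add}.

\smallskip
\emph{Step 3: the weights.}
Adjoin a new absorbing element $\infty$ to $M_o$. For $c\in A$ and $r\in C_2$, put
\[
\kappa_{c,o}(r)=\begin{cases}\infty&\text{if }\pi(r)=1,\\ r(c,o)/\theta&\text{if }\pi(r)=2.\end{cases}
\]
This is a weight. Indeed, if $\pi(v)\in I$, both sides of the required equality are $\infty$ by \eqref{eq:pi}. If $\pi(v)\notin I$, the equality is \eqref{eq:add} for the tuple with $c$ on $I$ and $o$ elsewhere.

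By \eqref{eq:pi}, $\pi(t)$ is the only $j$ with $\kappa_{c,o}(t_j)=\infty$, and likewise for $t'$. Hence $\pi(t)=\pi(t')$. Call this position $i$ and take $o=a_i$. Then \eqref{eq:add} gives
\[
a/\theta=\sum_{j\neq i}\kappa_{a_j,o}(t_j)=\sum_{j\neq i}\kappa_{a_j,o}(t'_j)=b/\theta,
\]
contradicting Step 1.
\end{proof}

It remains to organize the weights into a semiring.

\begin{theorem}[Semiring representation]\label{thm:idem}
Let $\V$ be a locally finite idempotent variety of any type, and let $\F(n)$ be its free algebra on $n$ generators. The following are equivalent:
\begin{enumerate}
\item $\V$ is log-linear;
\item every finite member of $\V$ is almost symmetric;
\item an $n$-variable identity $t\approx t'$ holds in $\V$ whenever the $n$ identities $t_j(x,y)\approx t'_j(x,y)$ do;
\item $\V$ is generated by an affine reduct of a finite semiring.
\end{enumerate}
If these conditions hold, then $\V$ is generated by $\F(2)$, $|F(n)|\leq|F(2)|^n$, and $|F(n)|=\Theta(n^ed^n)$ for some integers $d,e$. Otherwise $|F(n)|\geq n^{n/2}/c^n$ for some $c$ and all $n$.
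\end{theorem}
\begin{proof}
Condition (1) implies (2) by Theorem \ref{thm:finite}, and (2) implies (3) by Proposition \ref{prop:weights} applied to $\F(n)$. Condition (3) gives $|F(n)|\leq|F(2)|^n$, hence (1). It also shows that $\F(2)$ generates $\V$, so Theorem \ref{thm:finite} gives the asymptotics. Condition (4) implies (3), because the coefficient of $x_j$ in $t$ is $t_j(1,0)$.

\smallskip
Assume (1)--(3) and let $\A=\F(2)$. We prove (4). As $C_2$ is finite, a product of finitely many weights separates all pairs in $C_2$ that some weight separates. Its values generate a finitely generated commutative monoid, and such monoids are residually finite \cite{Malcev}. So a single weight $\kappa$ with values in a finite monoid separates all these pairs.

Make $C_2$ a monoid by setting $(rr')(x,y)=r(r'(x,y),y)$. Its unit is the projection $x$. For $r,r'\in C_2$, the map $s\mapsto\kappa(rsr')$ is again a weight. Indeed, given an $n$-ary $t$, the operation
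\[
u(x_1,\dots,x_n,z)=r\bigl(t(r'(x_1,z),\dots,r'(x_n,z)),z\bigr)
\]
satisfies $u_I=r\,t_I\,r'$ for all $I\subseteq\{1,\dots,n\}$.

Extend $\kappa$ additively to the monoid semiring $\mathbb N[C_2]$. Identify $\xi$ and $\eta$ when $\kappa(r\xi r')=\kappa(r\eta r')$ for all $r,r'\in C_2$. This is a semiring congruence of finite index. Let $R$ be the quotient and $\lambda\colon C_2\to R$ the natural map. Then $\lambda$ is a homomorphism of multiplicative monoids and, by the previous paragraph, a weight. Also, $\lambda(r)=\lambda(r')$ implies $\kappa(r)=\kappa(r')$.

To each $n$-ary term operation $t$ of $\A$ assign the operation
\[
t^R=\lambda(t_1)x_1+\dots+\lambda(t_n)x_n
\]
on $R$. Its coefficients add up to $\lambda(x)=1$. Since $\lambda(y)=0$, projections go to projections. The operation $t^R$ determines its coefficients, so $t\mapsto t^R$ is injective by Proposition \ref{prop:weights}.

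This assignment also preserves composition. Let $v^1,\dots,v^n$ be $m$-ary, and let $u$ be obtained by substituting them in $t$ on disjoint sets of variables, indexed by pairs $(i,j)$. By idempotency, $u_{(i,j)}=t_i\,v^i_j$. Moreover, $t(v^1,\dots,v^n)_j=u_I$ for $I=\{(i,j):1\leq i\leq n\}$. Hence
\[
\lambda\bigl(t(v^1,\dots,v^n)_j\bigr)=\sum_i\lambda(t_i)\lambda(v^i_j),
\]
as required. The images of the basic operations thus define an affine reduct of $R$ that satisfies exactly the identities of $\A$. This proves (4).

\smallskip
Finally, suppose that (3) fails for the $n$-ary terms $t,t'$. The algebra $\langle F(n),t,t'\rangle$ is finite, idempotent and of finite type, and (3) fails in the variety it generates. So it is not log-linear. Its free spectrum is at most that of $\V$, and Theorem \ref{thm:type} gives the lower bound.
\end{proof}

Under a weak Mal'cev condition, the semiring decomposes into groups.

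\begin{corollary}
Let $\V$ be a log-linear idempotent variety with a Taylor term, and let $R$ be a semiring as in Theorem \ref{thm:idem}(4). Then the additive semigroup of $R$ is a P\l onka sum of abelian groups.
\end{corollary}
\begin{proof}
A finite idempotent algebra with a Taylor term has a cyclic term of every prime arity greater than its size \cite{BK}. All coefficients of a cyclic term of the affine reduct are equal. So $pr=1$ for some $r\in R$ and some prime $p>|R|$. Two of $r,2r,\dots,pr$ coincide, whence $(p+m)r=pr$ for some $m\geq1$. It follows that $(m+1)1=1$, and so $(m+1)x=x$ for all $x\in R$. Thus $(R,+)$ is a commutative union of groups. By Clifford's theorem \cite{Clifford}, it is a strong semilattice, that is, a P\l onka sum, of abelian groups.
\end{proof}

We end by observing that non-commutative semirings are needed, even for groupoids.

\begin{example}
Let $R$ be the semiring of two-sided ideals of the ring of upper triangular $2\times2$ matrices over the two-element field. Let $I$ be the ideal spanned by the matrix units $e_{11},e_{12}$, and $J$ the one spanned by $e_{12},e_{22}$. Then $I+J=1$, so $x\cdot y=Ix+Jy$ defines a log-linear idempotent groupoid. Since $IJ\neq0=JI$, it violates the medial law $(xy)(zw)\approx(xz)(yw)$, which holds in every affine groupoid reduct of a commutative semiring.
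\end{example}

\appendix
\section{}\label{app}

We prove the estimate stated in Section \ref{sec:sym}. The argument on bases is Bochert's (see \cite[Section 3.3]{DM}).

\begin{proof}[Proof of Lemma \ref{lem:index}]
Put $G=G_Y(t)$. Join two members of $Y$ if some $3$-cycle in $G$ moves both. Let $D_1,\dots,D_l$ be the connected components with more than one element, and let $D$ be their union. Each $D_i$ has at least three elements. The $3$-cycles of $G$ on $D_i$ have connected supports, so they generate the alternating group on $D_i$.

If $|D_i|>q$, every assignment repeats a value on $D_i$. Any permutation of $D_i$ then acts on that assignment as an even one does, so $D_i$ lies within a class. In either case, $|D_i|\leq\beta$. Since $G$ permutes the components, the group it induces on $D$ has order at most
\[
l!\prod_i|D_i|!\leq n^{|D|/3}\beta^n.
\]

The kernel $K$ of this action acts faithfully on $\Omega=Y\setminus D$ and contains no $3$-cycle. Call $\Delta\subseteq\Omega$ a \emph{base} if only the identity of $K$ fixes it pointwise, and take a base $\Delta$ of least size. Suppose that $|\Delta|>|\Omega|/2$. Then $\Omega\setminus\Delta$ is not a base, so some $\sigma\neq1$ in $K$ has its support inside $\Delta$. Let $z$ be moved by $\sigma$. As $\Delta\setminus\{z\}$ is not a base, some $\tau\neq1$ in $K$ fixes it pointwise, and $\tau$ must move $z$. The supports of $\sigma$ and $\tau$ meet in exactly one point, so their commutator is a $3$-cycle, a contradiction.

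Therefore $|K|\leq n^{|\Omega|/2}$ and $|G|\leq\beta^nn^{n/2}$. The lemma follows from $n!\geq(n/3)^n$.
\end{proof}

\end{document}
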